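\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in,centering]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\mob}{\operatorname{mob}}
\newcommand{\vp}{\varphi}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\title[Translates of horospherical measures]{An elementary proof of effective
equidistribution for translates of maximal horospherical measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dabbs, Kelly and Li proved that a diagonal translate of the standard closed
maximal unipotent orbit in the space of unimodular lattices in $\R^n$ is
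equidistributed, up to an error bounded by a negative power of the smallest
fundamental weight of the translating element. We give a short proof that uses
no mixing, no quantitative non-divergence and no spectral theory. The theorem
is reduced to the case $n=2$ by changing one fundamental weight at a time, and
that case is settled by Poisson summation. The resulting estimate holds for all
bounded Lipschitz test functions, with the explicit exponent $2/n^2$. The same
argument treats the intermediate limit measures.
\end{abstract}

\maketitle

\section{Introduction}

Many counting problems on homogeneous varieties come down to the distribution
of translates of a closed unipotent orbit, and an error term in the count
requires a rate of equidistribution. The model case is that of long closed
horocycles in $\SL_2(\R)/\SL_2(\Z)$. Here a rate can be obtained from
Eisenstein series, as in the work of Zagier \cite{Zagier} and Sarnak
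\cite{Sarnak}, or from mixing, by the thickening argument of Margulis
\cite{Margulis,EM}.

In higher rank a diagonal element may stretch some directions of a closed
horosphere while shrinking others. Mohammadi and Salehi Golsefidy \cite{MS}
showed that the fate of the translates is decided by the fundamental weights,
so that equidistribution takes place in a cone larger than the positive Weyl
chamber. Dabbs, Kelly and Li \cite{DKL} proved a rate throughout this cone for
the space of unimodular lattices. Their proof follows a method of Kleinbock and
Margulis \cite{KM}, which rests on exponential mixing and on quantitative
non-divergence.

The purpose of this paper is to show that neither tool is needed. The theorem
of Dabbs, Kelly and Li follows from the case of closed horocycles by an
elementary argument, and we also give a short direct proof of that case.

\subsection{Statement of Results}
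Fix $n\geq2$, and put $G=\SL_n(\R)$ and $\Gamma=\SL_n(\Z)$. Write $U$ for the
upper triangular unipotent subgroup and $A$ for the positive diagonal subgroup.
The simple roots $\Delta=\{\alpha_1,\dots,\alpha_{n-1}\}$ and the fundamental
weights take the values
\[
\alpha_i(a)=a_i/a_{i+1},\qquad \lambda_{\alpha_i}(a)=a_1\cdots a_i
\]
at $a=\diag(a_1,\dots,a_n)\in A$. For $E\subset\Delta$, let $Q_E$ be the group
of block upper triangular matrices whose diagonal blocks have determinant one,
where a new block begins after row $i$ exactly when $\alpha_i\notin E$. The
orbit $Q_E\Gamma/\Gamma$ carries a unique $Q_E$-invariant probability measure
$\mu_E$. The two extreme cases are the maximal horospherical measure
$\mu=\mu_\emptyset$, on the compact orbit $U\Gamma/\Gamma$, and the Haar measure
$m=\mu_\Delta$. We first recall the qualitative result, which is not used in
our proofs.

\begin{thm}[{\cite[Theorem 1]{MS}}]\label{qual}
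Let $E\subset F\subset\Delta$, and let $(a_k)$ be a sequence in $A$.
\begin{enumerate}
\item The measures $a_k\mu_E$ diverge if $\lambda_\alpha(a_k)\to0$ for some
$\alpha\notin E$.
\item They converge to $\mu_F$ if $\lambda_\alpha(a_k)=1$ for all
$\alpha\notin F$ and $\lambda_\alpha(a_k)\to\infty$ for all
$\alpha\in F\setminus E$.
\end{enumerate}
\end{thm}

Give $G$ the right-invariant Riemannian metric defined by the Hilbert--Schmidt
norm on $\mathfrak{sl}_n(\R)$. The induced distance on $G/\Gamma$ is
\[
\dist(z,z')=\inf\{\dist(g,e): g\in G,\ z'=gz\}.
\]
For a function $\vp$ on $G/\Gamma$, let $\|\vp\|_{\BL}$ be the larger of
$\sup|\vp|$ and the Lipschitz constant of $\vp$. The main result is the
following.

\begin{thm}\label{main1}
There is an absolute constant $C$ such that, for every $a\in A$ and every
bounded Lipschitz function $\vp$ on $G/\Gamma$,
\[
\Big|\int\vp(az)\,d\mu(z)-\int\vp\,dm\Big|
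\leq Cn^3\,\|\vp\|_{\BL}\Big(\min_{\alpha\in\Delta}\lambda_\alpha(a)\Big)^{-2/n^2}.
\]
\end{thm}

Smooth compactly supported functions are bounded and Lipschitz, so this contains
the main theorem of Dabbs, Kelly and Li \cite[Theorem 2]{DKL}, with
$\delta(n)=2/n^2$. We do not claim that this exponent is sharp. A few more lines
give the effective form of Theorem \ref{qual}(2) in general.

\begin{thm}\label{main2}
There is an absolute constant $C$ with the following property. Let
$E\subsetneq F\subset\Delta$, and let $a\in A$ satisfy $\lambda_\alpha(a)=1$ for
all $\alpha\notin F$. Then, for every bounded Lipschitz function $\vp$ on
$G/\Gamma$,
\[
\Big|\int\vp(az)\,d\mu_E(z)-\int\vp\,d\mu_F\Big|
\leq Cn^3\,\|\vp\|_{\BL}\Big(\min_{\alpha\in F\setminus E}\lambda_\alpha(a)\Big)^{-2/n^2}.
\]
\end{thm}

This corresponds to \cite[Theorem 3]{DKL}. The condition on the weights outside
$F$ is left implicit there; Theorem \ref{qual}(1) shows that it cannot be
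dropped.

\subsection{Further Remarks and References}
The closest earlier results are \cite[Theorem 2]{DKL} and its extension by Shi
\cite[Theorem 1.6]{Shi} to other homogeneous spaces with a spectral gap. Both
proofs run as follows. An expansion lemma for finite-dimensional
representations allows one to apply a quantitative non-divergence theorem, such
as those of \cite{KM98,BKM}. This keeps most of a partially translated orbit
where the injectivity radius is under control. That part is then thickened, and
exponential mixing on $G/\Gamma$ is applied to it. None of these steps occurs
below. Our only inputs are unfolding, Poisson summation and M\"obius inversion
in the plane, and basic facts about invariant measures and weak convergence.

Spectral methods give other approaches. A footnote in \cite{MS} records Sarnak's
remark that the qualitative result can be proved with Eisenstein series; see
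also Edwards \cite{Edwards} for expanding directions, and Lutsko \cite{Lutsko}
for rotation-invariant test functions. For a recent use of the equidistribution
of such translates, see Huang and de Saxc\'e \cite{HS}.

Several ideas below are borrowed. The scheme of chaining estimates from rank one
subgroups along a zig-zag path in $A$, so as to obtain a Cauchy family whose
limit is identified by invariance, is modeled on Lafforgue's proof of strong
property (T) \cite{Lafforgue}. Lemma \ref{oneroot} is the $2\times2$ case of the
block decomposition used in \cite[\S2.5]{DKL} to pass from the main theorem to
the intermediate measures. Proposition \ref{horocycle} is classical in
substance. Its proof combines the unfolding behind \cite{Zagier,Sarnak} with
Siegel's mean value formula \cite{Siegel}, which we recover by Weil's argument
\cite{Weil}. What appears to be new is Proposition \ref{truncation}, and with it
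the observation that rank one controls the whole cone.

Our argument averages over the entire closed orbit. It does not address the
results of \cite{DKL,Shi} on measures with a smooth density, and we do not
revisit the counting applications.

\subsection*{Organization of the paper}
After an overview in \S\ref{overview}, we treat $n=2$ in \S\ref{rankone} and
compare different translates of $\mu$ in \S\ref{moves}. Theorems \ref{main1}
and \ref{main2} are proved in \S\ref{pf1} and \S\ref{pf2}.

\section{Translates of horospherical measures}

All implied constants are absolute. We write $\nu(\vp)=\int\vp\,d\nu$, and we
compare probability measures on $G/\Gamma$ by means of the distance
\[
D(\nu,\nu')=\sup\{|\nu(\vp)-\nu'(\vp)| : \|\vp\|_{\BL}\leq1\}\leq 2 .
\]
The logarithms of the fundamental weights serve as coordinates on $A$. For
$y\in\R^{n-1}$ we always set $y_0=y_n=0$, and we put
\[
a(y)=\diag(e^{y_1-y_0},\dots,e^{y_n-y_{n-1}}),\qquad \nu_y=a(y)\mu .
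\]
Thus $\lambda_{\alpha_i}(a(y))=e^{y_i}$, and the logarithm of $\alpha_i(a(y))$ is
\[
\alpha_i(y):=2y_i-y_{i-1}-y_{i+1}.
\]
Inequalities between vectors, and the minimum $y\wedge y'$, are taken
coordinatewise. Finally, define $\rho\in\R^{n-1}$ by $\rho_i=i(n-i)/2$. Then
\begin{equation}\label{rho}
\alpha_i(\rho)=1\quad\text{and}\quad 0<\rho_i\leq n^2/8\qquad(1\leq i\leq n-1).
\end{equation}

\subsection{An overview of the method}\label{overview}
Picture $y$ as the graph of $i\mapsto y_i$, so that $\alpha_i(y)$ measures
concavity at $i$. When $\alpha_i(y)$ is large, the horocycles in the $i$th
diagonal copy of $\SL_2(\R)$ are long. Then $\nu_y$ is close to a measure that
is invariant under this copy, and so does not depend on $y_i$. We may therefore
move the graph, at little cost, at any point where it is strongly concave.

Now lower the parabola $s\rho$ onto the graph from above, and let it push the
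graph down. The result is $y\wedge s\rho$. A point moves only while it touches
the parabola, and there the graph is at least as concave as the parabola. The
total cost of reaching $y\wedge t\rho$ is thus exponentially small in $t$,
whatever $y$ was. If all the $y_i$ are large, then $y\wedge t\rho=t\rho$ for a
large $t$. Hence all such $\nu_y$ are close to one another, and their limit is
invariant under every diagonal copy of $\SL_2(\R)$.

\subsection{Effective equidistribution of closed horocycles}\label{rankone}
It is important that the next estimate does not depend on the support of the
test function.

\begin{prop}\label{horocycle}
Let $n=2$ and $b=\diag(R,R^{-1})$, where $R>0$. Then $D(b\mu,m)\ll R^{-1/2}$.
\end{prop}

\begin{proof}
We may assume that $R\geq4$. We identify $g\Gamma$ with the lattice $L=g\Z^2$.
For a function $f$ on $\R^2$, put $f_k(v)=f(kv)$ and
\[
Sf(L)=\sum_{v\in L\setminus\{0\}}f(v),\qquad
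S^*f(L)=\sum_{v\in L\text{ primitive}}f(v).
\]
Let $\psi$ be a function on $G/\Gamma$ with $\|\psi\|_{\BL}\leq1$. The
stabilizer of $e_1=(1,0)$ is $U$, so the formula $\Psi(ge_1)=(g\mu)(\psi)$
defines a function $\Psi$ on $\R^2\setminus\{0\}=G/U$. The orbit $\Gamma e_1$
is the set of primitive vectors of $\Z^2$. Integrate $f(ge_1)\psi(g\Gamma)$
over $G/(\Gamma\cap U)$, fibering once over $G/\Gamma$ and once over $G/U$.
This gives
\begin{equation}\label{unfold}
\int \psi\cdot S^*f\,dm=\kappa\int_{\R^2}f(v)\Psi(v)\,dv\qquad(f\in L^1(\R^2)),
\end{equation}
where $\kappa>0$ does not depend on $f$ or $\psi$. Since $Sf=\sum_{k\geq1}S^*f_k$,
the case $\psi=1$ shows that $m(Sf)=\kappa\zeta(2)\int f$.

The dual lattice of $L$ is $JL$, where $J\in G$ is the rotation by a right
angle. For a Schwartz function $f$, Poisson summation therefore reads
\begin{equation}\label{poisson}
f(0)+Sf(L)=\hat f(0)+S\hat f(JL).
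\end{equation}
Integrating over $L$, for some $f$ with $f(0)\neq\hat f(0)$, we find that
$\kappa\zeta(2)=1$. In particular $m(|Sf|)\leq\|f\|_1$. Applying this bound to
$f$, and to $\hat f$ by way of \eqref{poisson}, we obtain
\begin{equation}\label{discrepancy}
\big\|Sf-\hat f(0)\big\|_{L^1(m)}\leq\min\big(2\|f\|_1,\ \|\hat f\|_1\big)
\qquad\text{if }f(0)=0 .
\end{equation}

Fix a smooth function $\xi\geq0$ of integral one, supported in the unit disc.
Put $r=\sqrt R\geq 2$ and
\[
f(v)=r^{-2}\xi\big((v-Re_1)/r\big).
\]
Then $f_k(0)=0$, $\widehat{f_k}(0)=\|f_k\|_1=k^{-2}$ and
$\|\widehat{f_k}\|_1=r^{-2}\|\hat\xi\|_1$. Writing $\mob$ for the M\"obius
function, we have $S^*f=\sum_k\mob(k)Sf_k$ and $\kappa=\sum_k\mob(k)k^{-2}$. So
\eqref{discrepancy} gives
\[
\|S^*f-\kappa\|_{L^1(m)}\ll\sum_{k\geq1}\min(k^{-2},r^{-2})\ll r^{-1}.
\]
By \eqref{unfold}, it follows that $\int f\Psi=m(\psi)+O(r^{-1})$.

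On the other hand, every $v$ in the support of $f$ has the form $Rw$ with
$|w-e_1|\leq r^{-1}\leq\frac12$. Thus $v=gbe_1$, where
\[
g=\begin{pmatrix}w_1&0\\ w_2&w_1^{-1}\end{pmatrix},\qquad \dist(g,e)\ll r^{-1}.
\]
As $\psi$ is $1$-Lipschitz, $\Psi(v)=(gb\mu)(\psi)=(b\mu)(\psi)+O(r^{-1})$.
Hence $\int f\Psi=(b\mu)(\psi)+O(r^{-1})$ as well, which proves the proposition.
\end{proof}

\subsection{Changing one weight at a time}\label{moves}
We return to general $n$. For $1\leq i\leq n-1$, let $G_i\subset G$ be the copy
of $\SL_2(\R)$ in rows and columns $i$ and $i+1$.

\begin{lem}\label{oneroot}
For each $i$ and each $y\in\R^{n-1}$ there is a $G_i$-invariant probability
measure $\nu_y^i$ on $G/\Gamma$, not depending on the coordinate $y_i$, such that
\[
D(\nu_y,\nu^i_y)\ll e^{-\alpha_i(y)/4}.
\]
\end{lem}

\begin{proof}
Identify $G_i$ with $\SL_2(\R)$, put $\Gamma_i=G_i\cap\Gamma$, and let $\mu'$
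and $m'$ be the closed horocycle measure and the Haar measure on $G_i/\Gamma_i$.
The group $W=\{u\in U:u_{i,i+1}=0\}$ is normalized by $G_i$. Let $\omega$ be the
$W$-invariant probability measure on the compact orbit $W\Gamma/\Gamma$. By
uniqueness $\Gamma_i$ preserves $\omega$, so $h\omega$ depends only on the coset
$h\Gamma_i$. Moreover
\begin{equation}\label{fiber}
\mu=\int h\omega\;d\mu'(h\Gamma_i),
\end{equation}
since the right side is a probability measure on $U\Gamma/\Gamma$ that is
invariant under $W$ and under $U\cap G_i$, hence under $U$.

Factor $a(y)=bc$, where $b=\diag(R,R^{-1})\in G_i$ with $R=e^{\alpha_i(y)/2}$.
Then $c$ is obtained from $a(y)$ by replacing $y_i$ with $(y_{i-1}+y_{i+1})/2$.
So $c$ does not depend on $y_i$. Its entries in positions $i$ and $i+1$ are
equal, so it commutes with $G_i$. Define
\[
\nu^i_y=\int hc\,\omega\;dm'(h\Gamma_i).
\]
This measure is $G_i$-invariant and does not depend on $y_i$.

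Given $\vp$ with $\|\vp\|_{\BL}\leq1$, put $\psi(h\Gamma_i)=(hc\,\omega)(\vp)$.
Clearly $|\psi|\leq1$. For $g\in G_i$ and $x\in G_i/\Gamma_i$ we have
\[
|\psi(gx)-\psi(x)|\leq\sup_z|\vp(gz)-\vp(z)|\leq\dist_G(g,e)\leq\dist_{G_i}(g,e).
\]
Therefore $\|\psi\|_{\BL}\leq1$, no matter what $c$ is. Finally
$\nu^i_y(\vp)=m'(\psi)$, and $\nu_y(\vp)=(b\mu')(\psi)$ by \eqref{fiber}. Now
apply Proposition \ref{horocycle}.
\end{proof}

\begin{prop}\label{truncation}
For every $y\in\R^{n-1}$ and every $t\geq0$,
\[
D(\nu_y,\nu_{y\wedge t\rho})\ll n^3e^{-t/4}.
\]
\end{prop}

\begin{proof}
Let $\epsilon=n^{-2}$ and $s\geq0$. Pass from $p=y\wedge s\rho$ to
$q=y\wedge(s+\epsilon)\rho$ by changing the coordinates one at a time. Every
vector $x$ met on the way satisfies $p\leq x\leq q$. If the $i$th coordinate
needs to be changed, then $p_i=s\rho_i$. In that case all these $x$ satisfy, by
\eqref{rho},
\[
\alpha_i(x)\geq 2s\rho_i-(s+\epsilon)(\rho_{i-1}+\rho_{i+1})
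=s-\epsilon(\rho_{i-1}+\rho_{i+1})\geq s-1 .
\]
Let $x$ and $x'$ be the vectors just before and just after this change. Then
$\nu^i_x=\nu^i_{x'}$, and Lemma \ref{oneroot} gives
$D(\nu_x,\nu_{x'})\ll e^{-s/4}$. Hence $D(\nu_p,\nu_q)\ll ne^{-s/4}$.

Since $y\wedge s\rho=y$ for large $s$, summing over
$s=t,\,t+\epsilon,\,t+2\epsilon,\dots$ yields
\[
D(\nu_{y\wedge t\rho},\nu_y)\ll ne^{-t/4}\sum_{k\geq0}e^{-k\epsilon/4}
\ll n^3e^{-t/4}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main1}}\label{pf1}

\begin{proof}
Put $\sigma_t=\nu_{t\rho}$. Proposition \ref{truncation} with $y=s\rho$ gives
\begin{equation}\label{cauchy}
D(\sigma_s,\sigma_t)\ll n^3e^{-t/4}\qquad(s\geq t\geq0).
\end{equation}
Choose $s_k\to\infty$ such that $\sigma_{s_k}$ converges, against compactly
supported continuous functions, to a measure $\sigma$ of mass at most one. The
support $K_t$ of $\sigma_t$ is compact. The function
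$\chi_t=\max(0,1-\dist(\cdot,K_t))$ therefore has compact support, and it
satisfies $\|\chi_t\|_{\BL}\leq1$ and $\sigma_t(\chi_t)=1$. By \eqref{cauchy},
$\sigma(\chi_t)\geq1-O(n^3e^{-t/4})$ for every $t$. So $\sigma$ is a probability
measure. Consequently $\sigma_{s_k}\to\sigma$ against all bounded continuous
functions, and \eqref{cauchy} gives
\begin{equation}\label{limit}
D(\sigma,\sigma_t)\ll n^3e^{-t/4}\qquad(t\geq0).
\end{equation}

For each $i$ we have $\alpha_i(s\rho)=s\to\infty$. By Lemma \ref{oneroot},
$\sigma$ is thus also the limit of the $G_i$-invariant measures $\nu^i_{s\rho}$,
and so it is $G_i$-invariant. The groups $G_i$ generate $G$, whence $\sigma=m$.

Now let $a=a(y)$ and $t=8n^{-2}\min_{1\leq i<n}y_i$, so that
$e^{-t/4}=(\min_\alpha\lambda_\alpha(a))^{-2/n^2}$. If $t<0$, the theorem
follows from $D\leq2$. If $t\geq0$, then $y\wedge t\rho=t\rho$ by \eqref{rho}.
Proposition \ref{truncation} and \eqref{limit} then give
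\[
D(a\mu,m)\leq D(\nu_y,\sigma_t)+D(\sigma_t,m)\ll n^3e^{-t/4}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main2}}\label{pf2}

\begin{proof}
For any $F\subset\Delta$, let $\rho^F$ be obtained from $\rho$ by setting to
zero the coordinates $i$ with $\alpha_i\notin F$. We claim that
\begin{equation}\label{face}
D(\nu_{t\rho^F},\mu_F)\ll n^3e^{-t/4}\qquad(t\geq0).
\end{equation}
Since $s\rho^F\wedge t\rho=t\rho^F$ for $s\geq t$, the first paragraph of
\S\ref{pf1} applies to $\sigma_t=\nu_{t\rho^F}$. It produces a probability
measure $\sigma$ satisfying \eqref{limit}. This measure is $U$-invariant,
because every $\nu_y$ is. It is $G_i$-invariant for $\alpha_i\in F$ by Lemma
\ref{oneroot}, because then $\alpha_i(s\rho^F)\geq s$. These groups generate
$Q_F$.

Also $a(s\rho^F)\in Q_F$, so each $\sigma_s$ is carried by $Q_F\Gamma/\Gamma$.
This orbit is closed, since $Q_F$ is the joint stabilizer of the integral
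vectors $e_1\wedge\dots\wedge e_i$ with $\alpha_i\notin F$. Hence it carries
$\sigma$ too. So $\sigma=\mu_F$, and \eqref{face} is proved.

Let $E$, $F$ and $a=a(y)$ be as in the theorem, and put
$t=8n^{-2}\min\{y_i:\alpha_i\in F\setminus E\}$. As before we may assume that
$t\geq0$. For all large $s$ we have $(y+s\rho^E)\wedge t\rho=t\rho^F$, so
Proposition \ref{truncation} and \eqref{face} give
\[
D(a\nu_{s\rho^E},\mu_F)=D(\nu_{y+s\rho^E},\mu_F)\ll n^3e^{-t/4}.
\]
If $\vp$ is bounded and Lipschitz, then so is $z\mapsto\vp(az)$. By \eqref{face}
with $E$ in place of $F$, we therefore have
$(a\nu_{s\rho^E})(\vp)\to(a\mu_E)(\vp)$ as $s\to\infty$. It follows that
$D(a\mu_E,\mu_F)\ll n^3e^{-t/4}$, as required.
\end{proof}

\end{document}
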